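\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf Nonlinear Waves and Quantum States at the Singularity of a Supersymmetric Background in $(1+1)$ Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that the naked null singularity of the supersymmetric background of Ho, Kwon, Park and Yi is {\it mild} for interacting classical fields and for free quantum fields. For every smooth superpotential, scalar waves exist for all time, and waves with regular data extend smoothly through the singularity. For every curvature coupling $\xi>0$, we construct stationary quasi-free global Hadamard states whose renormalized energy-momentum tensor vanishes identically near the singularity, although the trace anomaly diverges there. This holds both for the scalar field and for the full supermultiplet. The states can be taken arbitrarily close to a thermal state, whereas the scalar energy-momentum tensor diverges in the vacuum and at every temperature. For $\xi\le0$ no stationary Hadamard state exists.
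\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Field theories whose masses and couplings vary in space have received steady attention in recent years. They describe Janus interfaces in holography~\cite{Janus}, solitons in the presence of impurities~\cite{Adam}, and particles crossing a cosmological bubble wall~\cite{Azatov}. Such an inhomogeneous field theory (IFT) has no Poincar\'e symmetry, but it may keep part of its supersymmetry~\cite{Adam,KKK}. In $(1+1)$ dimensions a class of IFTs can be converted into field theories on curved spacetime, which suggests quantizing them by the algebraic method~\cite{HKPY0}.

Ho, Kwon, Park and Yi~\cite{HKPY} made this conversion supersymmetric, in the spirit of~\cite{FS}. They found the background
\begin{equation}\label{bg}
ds^2=\frac{-dt^2+dx^2}{(a+e^{-bx})^2}\,,\qquad \Rc=2ab^2e^{-bx}\,,
\end{equation}
which carries Wess-Zumino models with one real supercharge, including the $\phi^6$, Liouville and sine-Gordon models. It has a naked null curvature singularity at $x\to-\infty$. Following~\cite{Wald,HM}, they called the singularity {\it mild} because the spatial wave operator of the free scalar is essentially self-adjoint, which they verified for $a>0$ and curvature coupling $\xi\ge\frac14$. They left open the existence of quasi-free global Hadamard states, and speculated on an extension beyond the singularity.

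A light ray reaches this singularity at finite affine parameter but at infinite $t$. Self-adjointness therefore does not tell us whether a wave arrives there with a finite amplitude, or whether the quantum stress stays finite. The energy-momentum tensor was later computed in~\cite{HKY} to first order in $e^{-bx}$, in the asymptotically flat region and for an approximate local vacuum. The singular end was deferred there, and the subsequent work~\cite{HKPY2} treated a nonsingular deformation of the metric. Other naked singularities~\cite{VW} and Cauchy horizons~\cite{HWZ} lead one to expect a divergent quantum stress, and so does the trace anomaly, which is proportional to $\Rc$.

In this paper we establish mildness at the singularity itself, for $a,b>0$. At the classical level we allow any smooth superpotential, with no condition on its sign or growth. We prove that solutions exist for all time and pass smoothly through the singularity in the coordinates suggested in~\cite{HKPY}. Our main result concerns the free quantum theory:
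\begin{quote}
{\it The background \eqref{bg} admits a stationary quasi-free global Hadamard state with $\langle T_{\mu\nu}\rangle=0$ throughout a region $x\le-L$ if and only if $\xi>0$.}
\end{quote}
More generally, one can prescribe there any static, flux-free conserved tensor whose coordinate components decay exponentially. The vacuum and the thermal states cannot serve this purpose, since we find that the trace diverges in each of them.

Classical nonminimally coupled fields with vanishing energy-momentum tensor are known as stealth configurations~\cite{stealth}. The closest quantum result that we know of is due to Ju\'arez-Aubry~\cite{JA}, who identified stealth two-point functions for $\xi=\frac12$ in four dimensions by a condition on their Hadamard coefficients. Here we construct positive global states for every $\xi>0$, and the cancellation holds up to a curvature singularity. The method resembles one-sided inverse scattering~\cite{Marchenko}: we determine mode occupations from the values of $\langle\phi^2\rangle$ on a half-line.

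The plan of the paper is the following. In Section~\ref{model} we recall the model. In Section~\ref{classical} we treat nonlinear waves. In Section~\ref{quant} we quantize the scalar field and obtain the divergences in the equilibrium states. In Section~\ref{main} we construct the states with prescribed energy-momentum tensor. The final section contains a summary and some open directions. Two point-splitting computations are given in the Appendix.

\section{Field Theory on the Supersymmetric Background}\label{model}

Consider a static metric $ds^2=N(x)^2(-dt^2+dx^2)$ on $\mathbb R^2$, with $N$ smooth and positive. The Killing spinor equation $\nabla_\mu\epsilon=\frac12f\gamma_\mu\epsilon$ is solved with $f=N'/N^2$, where ${}'\equiv\partial_x$. For a superpotential $W(\phi)$, the supersymmetric Lagrangian of~\cite{HKPY} is
\begin{equation}
\mathcal L=-\frac12(\nabla\phi)^2+\frac i2\bar\Psi\gamma^\mu\nabla_\mu\Psi+\frac i2W_{\phi\phi}\bar\Psi\Psi-\frac12W_\phi^2-fW\,,
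\end{equation}
and the bosonic field equation reads
\begin{equation}\label{eom}
\ddot\phi-\phi''+N^2W_\phi W_{\phi\phi}+N'W_\phi=0\,.
\end{equation}
Because of the term $fW$, the scalar potential need not be bounded below.

For the background \eqref{bg} we shift $x$, rescale both coordinates by $b$, and measure proper lengths in units of $1/ab$. Then
\begin{equation}
N=\frac{y}{1+y}\,,\qquad y\equiv e^x\,,\qquad \Rc=\frac2y\,.
\end{equation}
The free theory has $W=\frac12m_0\phi^2$. It consists of a Majorana field of mass $m_0$ and a scalar obeying $(-\Box+m_0^2+\xi\Rc)\phi=0$. In our units supersymmetry requires $m_0=2\xi\equiv\beta$. In IFT language the scalar equation is $\ddot\phi=-A\phi$, where
\begin{equation}\label{A}
A=D^\dagger D=-\partial_x^2+V\,,\qquad D=\partial_x-m\,,\qquad m=\beta N\,,\qquad V=\frac{\beta y(1+\beta y)}{(1+y)^2}\,.
\end{equation}
Since $V$ is bounded, $A$ is self-adjoint on $H^2(\mathbb R)$ for every $\beta$.

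The coordinates proposed in~\cite{HKPY} for an extension are, up to a sign,
\begin{equation}\label{pq}
p=e^{(x+t)/2}\,,\qquad q=e^{(x-t)/2}\,,\qquad ds^2=\frac{4pq\,dp\,dq}{(1+pq)^2}\,.
\end{equation}
The background is the quadrant $p,q>0$, and the singularity is its boundary. In the coordinates $p^2$ and $q^2$ the metric is continuous and nondegenerate on this boundary, which resembles a Rindler horizon. The associated temperature is
\begin{equation}
T_H=\frac1{2\pi}\,,
\end{equation}
that is, $b/2\pi$ with respect to the original time.

\section{Nonlinear Scalar Wave Dynamics}\label{classical}

In this section $W$ is an arbitrary smooth function. We use the standard local theory of $(1+1)$-dimensional wave equations whose nonlinearity contains no derivatives. Iteration of d'Alembert's formula gives a unique smooth local solution. If $\phi$ is bounded on a domain of dependence, integration along characteristics bounds its derivatives successively, and the solution can be continued. It is thus enough to bound $\phi$.

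\subsection{Global existence}

Let $N$ be arbitrary, and let $(\phi_0,\dot\phi_0)$ be smooth data at $t=0$. We introduce
\begin{equation}
v_\pm=\dot\phi\pm(\phi'-NW_\phi)\,,
\end{equation}
which vanish on BPS solutions. From \eqref{eom} one finds $(\partial_t\mp\partial_x)v_\pm=\mp NW_{\phi\phi}v_\mp$, and hence
\begin{equation}\label{cons}
\partial_t(v_+^2+v_-^2)=\partial_x(v_+^2-v_-^2)\,.
\end{equation}
Fix $(t,x)$ with $t>0$, and let $\gamma_\pm(s)=(s,x\mp(t-s))$, $0\le s\le t$, be the two light rays ending there. Integrating \eqref{cons} over the triangle between them gives
\begin{equation}\label{flux}
\int_{\gamma_+}v_+^2\,ds+\int_{\gamma_-}v_-^2\,ds=2E\,,\qquad
E\equiv\frac12\int_{x-t}^{x+t}\Big[\dot\phi_0^2+\big(\phi_0'-NW_\phi(\phi_0)\big)^2\Big]\,.
\end{equation}
Along these rays,
\begin{equation}\label{ray}
\frac{d\phi}{ds}\Big|_{\gamma_\pm}=v_\pm\pm NW_\phi(\phi)\,.
\end{equation}

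The superpotential drives $\phi$ in opposite directions on the two rays, while both rays end at the same value $\phi(t,x)$. To use this, suppose that $\phi(t,x)>M\equiv\max_\pm|\phi_0(x\pm t)|$. Divide the interval $(M,\phi(t,x))$ into the set $B_+$ where $W_\phi\le0$ and the set $B_-$ where $W_\phi>0$. On each ray $\phi$ crosses the whole interval, so a change of variables and \eqref{ray} give
\begin{equation}
|B_\pm|=\int_{\gamma_\pm}\mathbf 1_{B_\pm}(\phi)\,\frac{d\phi}{ds}\,ds\le\int_{\gamma_\pm}|v_\pm|\,ds\,.
\end{equation}
We add the two inequalities and apply the Cauchy-Schwarz inequality with \eqref{flux}. This yields $\phi(t,x)-M\le2\sqrt{tE}$. Using also $\phi\to-\phi$ and $t\to-t$, we obtain
\begin{equation}\label{bound}
|\phi(t,x)|\le\max_\pm|\phi_0(x\pm t)|+2\sqrt{|t|E}\,,
\end{equation}
with $E$ taken over $[x-|t|,x+|t|]$. Consequently, {\it on every static supersymmetric background of Section~\ref{model} and for every smooth $W$, smooth data have a unique smooth solution for all $t$}.

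\subsection{Extension beyond the singularity}

The bound \eqref{bound} degenerates at the singularity, where $|t|\to\infty$. We now specialize to the background \eqref{bg}. Since $\partial_x^2-\partial_t^2=pq\,\partial_p\partial_q$ and $y=pq$, the equation \eqref{eom} becomes
\begin{equation}\label{pqeq}
\partial_p\partial_q\phi=\mathcal F\equiv\frac{W_\phi\,(1+pq\,W_{\phi\phi})}{(1+pq)^2}\,,
\end{equation}
which is regular at $pq=0$. The initial surface is $p=q=r\equiv e^{x/2}$, and on it $(\partial_p-\partial_q)\phi=2\dot\phi_0/r$. We call the data {\it regular} if $\phi_0$ and $\dot\phi_0/r$ are smooth functions of $r\in[0,\infty)$. This includes compactly supported perturbations, of any size, of a constant field.

Continue regular data smoothly to $r<0$. The local theory gives a solution of \eqref{pqeq} on a square $|p|,|q|\le\delta$, where $|\phi|\le M_1$ for some $M_1$. Fix $P>\delta$. The integral $E_P$, defined as in \eqref{flux} but over $0<r\le P$, is finite because its integrand is $O(r^2)$ and $dx=2dr/r$.

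Consider the ray with constant $q\in(0,\delta]$ and $\delta\le p\le P$. It is part of a ray $\gamma_+$, with $ds=dp/p$. By \eqref{flux} and $N\le pq$,
\begin{equation}
\int|v_+|\,ds\le M_2\equiv\sqrt{2E_P\log(P/\delta)}\,,\qquad \int N\,ds\le qP\,.
\end{equation}
Set $M_3=M_1+M_2+1$, and take $q$ so small that $qP\max_{|\phi|\le M_3}|W_\phi|<1$. If $|\phi|$ reached $M_3$ on the ray, integrating \eqref{ray} up to the first such point would give $M_3<M_1+M_2+1$. Hence $|\phi|<M_3$ on all rays with sufficiently small $q$. Together with \eqref{bound} and time reversal, this bounds $\phi$ on $0<p,q\le P$. So $\phi$ is smooth on the closed quadrant.

To cross the line $q=0$, we write \eqref{pqeq} as
\begin{equation}
\phi(p,q)=\phi(p,0)+\phi(0,q)-\phi(0,0)+\int_0^p\!\!\int_0^q\mathcal F\,.
\end{equation}
The boundary values are now known smooth functions. For $0\le p\le P$ and small $|q|$, the right-hand side is a contraction on a ball in the supremum norm. Its fixed point is smooth and agrees with $\phi$ for $q\ge0$. The line $p=0$ is treated in the same way.

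We conclude that {\it for every smooth $W$, the solution with regular data extends to a smooth solution of \eqref{pqeq} in a neighborhood of the closed quadrant $p,q\ge0$}. As for a Rindler wedge, the extension is unique once the data have been continued to $r<0$. Note that the metric degenerates in these coordinates, so the behavior of the energy-momentum tensor is a separate question. We turn to it at the quantum level.

\section{Scalar Field Quantization}\label{quant}

From now on we consider the free theory, with $\beta>0$ unless stated otherwise. We denote by $\Ec$ the class of smooth functions on a left half-line which, together with all their derivatives, are $O(e^{\delta x})$ for some $\delta>0$.

\subsection{Mode solutions}

Let $J_\omega=e^{-i\omega x}j_\omega$ solve $AJ_\omega=\omega^2J_\omega$, with $j_\omega=\sum_{n\ge0}a_n(\omega)y^n$ and $a_0=1$. Writing $V=\sum_{l\ge1}V_ly^l$, we have
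\begin{equation}
n(n-2i\omega)\,a_n=\sum_{l=1}^nV_l\,a_{n-l}\,,\qquad a_1=\frac{\beta}{1-2i\omega}\,.
\end{equation}
For $\im\omega\ge-\frac14$ and $n\ge1$, one has $|n-2i\omega|\ge(1+|\omega|)/C$. If $\Lambda$ satisfies $C\sum_l|V_l|\Lambda^{-l}\le1$, induction gives
\begin{equation}\label{coef}
|a_n(\omega)|\le\frac{\Lambda^n}{1+|\omega|}\,,\qquad n\ge1\,.
\end{equation}
After doubling $\Lambda$, the same bound holds for the coefficients of $j_\omega^2$, and for those of $j_\omega j_{-\omega}$ when $|\im\omega|\le\frac14$. These estimates hold for either sign of $\beta$. At zero frequency, $J_0=(1+y)^\beta$ is the BPS solution.

The solution proportional to $e^{ikx}$ at $x\to+\infty$ is $\varphi_\omega=J_{-\omega}+R_\omega J_\omega$. Here $k=\sqrt{\omega^2-\beta^2}$ has $\im k>0$ in the upper half-plane and is extended continuously to the real axis. The hypergeometric connection formula gives~\cite{HKPY}
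\begin{equation}\label{R}
R_\omega=-\frac{\Gamma(1+2i\omega)\,\Gamma(\beta-i(\omega+k))\,\Gamma(1-\beta-i(\omega+k))}{\Gamma(1-2i\omega)\,\Gamma(\beta+i(\omega-k))\,\Gamma(1-\beta+i(\omega-k))}\,.
\end{equation}
Since $|\omega+k|\ge\beta$ and $\im(\omega+k)\ge0$, the only poles in the closed upper half-plane come from $\Gamma(1+2i\omega)$. By Stirling's formula, $R_\omega$ decays exponentially along horizontal strips there. For real $\omega$ we have $R_{-\omega}=R_\omega^*$ and $R_0=-1$. Moreover $|R_\omega|=1$ for $|\omega|\le\beta$, while
\begin{equation}\label{Rbound}
|R_\omega|^2=\frac{\sin^2\pi\beta+\sinh^2\pi(\omega-k)}{\sin^2\pi\beta+\sinh^2\pi(\omega+k)}\le Ce^{-4\pi|\omega|}\,,\qquad|\omega|>\beta\,.
\end{equation}
We write $\Tc_\omega=1-|R_\omega|^2\ge0$ for the transmission probability.

The resolvent $(A-\omega^2)^{-1}$ has the kernel $\frac{i}{2\omega}J_\omega(x_<)\varphi_\omega(x_>)$, whose diagonal we call $r_\omega(x)$. For a real function $n(\omega)$ and a complex function $c(\omega)$, define
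\begin{equation}\label{K}
K[n,c]=\int_0^\infty\frac{d\omega}\pi\,\cos\omega\tau\;\re\Big[n\,J_\omega(x)J_\omega(x')^*+c\,J_\omega(x)J_\omega(x')\Big]\,,\qquad\tau=t-t'\,.
\end{equation}
Zero is not an eigenvalue of $A$, since $J_0\notin L^2$. Stone's formula then shows that $K[n,nR]$ is the kernel of $n(\sqrt A)\cos\sqrt A\,\tau$. In particular, the local spectral density is $\varrho_\omega/\pi$, with
\begin{equation}\label{rho}
\varrho_\omega=\re(J_\omega\varphi_\omega)=\tfrac12\big(|\varphi_\omega|^2+\Tc_\omega|J_\omega|^2\big)\,.
\end{equation}

In general $K[n,c]$ is a real symmetric bisolution, and it is smooth if $n$ and $c$ are bounded and rapidly decreasing. Writing $c=|c|e^{2i\theta}$ and $e^{i\theta}J_\omega=X+iY$, the real part in \eqref{K} equals $(n+|c|)X(x)X(x')+(n-|c|)Y(x)Y(x')$. Therefore
\begin{equation}\label{pos}
n\ge|c|\quad\Longrightarrow\quad K[n,c]\ \text{is a positive kernel}\,.
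\end{equation}

\subsection{Stationary states}

For $\xi>0$, the existence question of~\cite{HKPY} is answered by a general theorem of Sanders~\cite[Theorems 5.1 and 6.2]{Sanders}. On a stationary globally hyperbolic spacetime, a field obeying $(-\Box+U)\phi=0$ with smooth stationary $U>0$ has a quasi-free ground state and a quasi-free thermal (KMS) state at each temperature, and all of them are Hadamard. Here $U=m_0^2+\xi\Rc>0$, and the two-point functions are
\begin{equation}\label{GT}
G_0=\frac{e^{-i\sqrt A\,\tau}}{2\sqrt A}\,,\qquad G_T=G_0+K[n_T,n_TR]\,,\qquad n_T=\frac1{\omega(e^{\omega/T}-1)}\,.
\end{equation}
The integral converges at $\omega=0$ because $\varphi_\omega=O(\omega)$.

For $\xi\le0$, on the other hand, no stationary state has a distributional two-point function. Suppose that one does, and smear it in both spatial arguments with a real $\alpha\in C_0^\infty(\mathbb R)$ such that $(\alpha,J_0)\neq0$. By the Bochner-Schwartz theorem, the result is the Fourier transform in $\tau$ of a locally finite positive measure $\mu$. The commutator fixes $d\mu(\omega)-d\mu(-\omega)=d\mu_\alpha(\omega)/2\omega$ for $\omega>0$, where $\mu_\alpha$ is the spectral measure of $\sqrt A$ for $\alpha$. It follows that $(\alpha,A^{-1/2}\alpha)<\infty$.

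Now take $\zeta=J_0e^{-\lambda|x|}$. Since $DJ_0=0$ and $J_0\le1$, we have $(\zeta,(A+\lambda^2)\zeta)\le2\lambda$. The Cauchy-Schwarz inequality gives
\begin{equation}
(\alpha,A^{-1/2}\alpha)=\frac2\pi\int_0^\infty(\alpha,(A+\lambda^2)^{-1}\alpha)\,d\lambda\ge\frac1\pi\int_0^\infty\frac{(\alpha,\zeta)^2}{\lambda}\,d\lambda=\infty\,,
\end{equation}
which is a contradiction. This proves the `only if' part of our main result.

\subsection{Energy-momentum tensor in equilibrium}\label{equil}

Hadamard renormalization defines $w=\langle\phi^2\rangle$ and a conserved $\langle T_{\mu\nu}\rangle$, unique up to a constant and a constant multiple of $g_{\mu\nu}$, respectively. We fix these constants arbitrarily. The trace is~\cite{Moretti,DF}
\begin{equation}
\langle T^\mu{}_\mu\rangle=(\xi\Box-m_0^2)\,w+\frac1{4\pi}\Big(\frac16-\xi\Big)\Rc+\text{constant}\,.
\end{equation}
All our states are invariant under time translation and time reversal, so $\langle T_{tx}\rangle=0$. With $\Theta\equiv\langle T_{xx}-T_{tt}\rangle=N^2\langle T^\mu{}_\mu\rangle$, the trace formula and conservation become
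\begin{equation}\label{Theta}
\Theta=\xi w''-\beta^2N^2w+\Theta_{\rm loc}\,,\qquad\langle T_{xx}\rangle'=\frac{N'}N\,\Theta\,.
\end{equation}
Here $\Theta_{\rm loc}$ is a state-independent power series in $y$ without constant term. As in~\cite{CF}, the tensor is determined by its trace and one constant. When $\Theta\in\Ec$, we take this constant to be
\begin{equation}
\Pi=\lim_{x\to-\infty}\langle T_{xx}\rangle\,.
\end{equation}

Let $\nu_T=\frac1{2\omega}\coth\frac\omega{2T}$. Point splitting in time gives, for the state $G_T$,
\begin{equation}\label{w1}
w=\frac{\log N}{2\pi}+\int_0^\infty\frac{d\omega}\pi\Big[\nu_T\varrho_\omega-\frac1{2\sqrt{1+\omega^2}}\Big]+\text{constant}\,.
\end{equation}
The first term converts coordinate separation into proper separation. For $T>0$, we extend the integral to the real line as a principal value and replace $\varrho_\omega$ by $J_\omega\varphi_\omega=-2i\omega r_\omega$. We then move the contour to $\im\omega=\eta$, with $0<\eta<\min(\frac14,2\pi T)$. The half residue at $\omega=0$ is $Tr_0$. By \eqref{coef}, the part containing $j_\omega j_{-\omega}$ is a convergent power series $\Sigma(y)$. Thus
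\begin{equation}\label{w2}
w=\frac{\log N}{2\pi}+Tr_0+\Sigma(y)+\int_{\im\omega=\eta}\frac{d\omega}{2\pi}\,\nu_TR_\omega J_\omega^2\,,
\end{equation}
where
\begin{equation}\label{r0}
r_0=J_0^2\int_x^\infty J_0^{-2}=-x(1+y)^{2\beta}+\text{power series in }y\,.
\end{equation}
The last integral in \eqref{w2} and all its derivatives are $O(y^{2\eta})$. Hence $w=(T_H-T)x+\text{constant}$ modulo $\Ec$, and $\Theta\in\Ec$. In Appendix~\ref{AppA} we obtain
\begin{equation}\label{Pi}
\Pi=(T-T_H)\Big[\frac\pi6(T+T_H)-\xi\Big]\,,\qquad T>0\,.
\end{equation}

The behavior of the trace follows by raising the contour further. It meets the poles of $\nu_T$ at $2\pi inT$ and those of $R_\omega$ at $in/2$. There are four cases.

{\bf Case $(i)$} $T>\frac1{4\pi}$. The simple pole at $i/2$ contributes a power series, and the remainder is $o(y)$. The term $-2\beta T\,xy$ from \eqref{r0} dominates $w''$, so
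\begin{equation}\label{case1}
\langle T^\mu{}_\mu\rangle\sim2\xi^2\,T\,\Rc\log\Rc\,.
\end{equation}

{\bf Case $(ii)$} $0<T<\frac1{4\pi}$. The first pole is at $2\pi iT$ and contributes $R_{2\pi iT}J_{2\pi iT}^2/2\pi$. All the Gamma functions in \eqref{R} have positive arguments there, so $R_{2\pi iT}<0$, and
\begin{equation}
\langle T^\mu{}_\mu\rangle\sim8\pi\xi\,T^2R_{2\pi iT}\,(\Rc/2)^{2-4\pi T}\,.
\end{equation}

{\bf Case $(iii)$} $T=\frac1{4\pi}$. The poles at $i/2$ and $i$ are double. Near them, \eqref{R} gives $R_{i\lambda}\simeq\beta/(2\lambda-1)$ and $R_{i\lambda}\simeq-\beta/(2\lambda-2)$, respectively. Through order $y^2$, the terms proportional to $x$ from $r_0$ and from these poles add up to
\[
Tx\big[-(1+y)^{2\beta}+2\beta y(1+\beta y)-\beta y^2\big]=-Tx+O(xy^3)\,.
\]
Hence $\langle T^\mu{}_\mu\rangle=\theta_1\Rc+\frac{\beta^2}{4\pi}\log\Rc+O(1)$ with a constant $\theta_1$. This is unbounded for every value of $\theta_1$.

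{\bf Case $(iv)$} $T=0$. In \eqref{w1} we have $\nu_0\varrho_\omega=\re(-ir_\omega)$, and we deform the path to $0\to\frac i4\to\frac i4+\infty$. The horizontal part is constant modulo $\Ec$. On the vertical part, $r_{i\lambda}=(1+R_{i\lambda}e^{2\lambda x})/2\lambda+O(|x|y)$ uniformly in $\lambda$, also after differentiation in $x$. Therefore $w''\sim\frac2\pi\int_0^{1/4}\lambda R_{i\lambda}e^{2\lambda x}d\lambda\sim-1/(2\pi x^2)$, and
\begin{equation}
\langle T^\mu{}_\mu\rangle\sim-\frac\xi{8\pi}\,\frac{\Rc^2}{\log^2\Rc}\,.
\end{equation}

In all four cases the trace diverges at the singularity. For a conformal field on a smooth nondegenerate horizon, choosing the Hawking temperature removes the divergence of the energy-momentum tensor~\cite{LHA}. Here that choice makes $w$ finite and $\Pi$ zero, but \eqref{case1} still grows faster than the curvature.

\section{States with Prescribed Energy-Momentum Tensor}\label{main}

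Let $\xi>0$. Let $S_{\mu\nu}(x)$ be any real symmetric conserved tensor on a left half-line, with $S_{tx}=0$ and $S_{tt},S_{xx}\in\Ec$. In this section we show that, {\it for all sufficiently large $L$, there is a stationary quasi-free Hadamard state on the whole background such that}
\begin{equation}\label{goal}
\langle T_{\mu\nu}\rangle=S_{\mu\nu}\qquad\text{for }x\le-L\,.
\end{equation}
{\it In this state $\langle\phi^2\rangle$ has a finite limit at the singularity. Its two-point function differs from $G_{T_H}$ by a smooth kernel which tends to zero uniformly, with all derivatives, as $L\to\infty$.}

\subsection{State construction}

We look for $G=G_{T_H}+\delta G$ with $\delta G$ smooth, and write $\delta w$ for the diagonal of $\delta G$. Let $\Theta_H\in\Ec$ be the value of $\Theta$ in $G_{T_H}$. The equations
\begin{equation}\label{ode}
\xi w_S''-\beta^2N^2w_S=S_{xx}-S_{tt}-\Theta_H\,,\qquad\xi w_h''-\beta^2N^2w_h=0
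\end{equation}
have solutions with $w_S\in\Ec$ and $w_h-1\in\Ec$, obtained by integrating twice from $-\infty$ and iterating. This step uses $\xi\neq0$. Fix $\varepsilon\in(0,\frac14]$ such that $w_S$, $w_h-1$ and all their derivatives are $O(e^{2\varepsilon x})$. By \eqref{Theta} and \eqref{Pi}, the equality \eqref{goal} follows from the two conditions
\begin{equation}\label{match}
\delta w=w_S+\gamma\,w_h\quad(x\le-L)\,,\qquad\delta\Pi=0\,,
\end{equation}
where $\gamma$ may be any constant.

We parametrize $\delta G$ by a real function $u(x)$. For $l\ge3$, let $X_l$ be the Banach space of real functions that vanish for $x\ge0$, with the norm
\begin{equation}
\|u\|_l=\|e^{-\varepsilon x}u\|_{H^l(\mathbb R)}\,.
\end{equation}
This norm controls the $L^1$ and $L^2$ norms of $u,\dots,u^{(l)}$. For $u\in X_3$, set
\begin{equation}\label{cnu}
c(\omega)=2\int u(x)\,e^{2i\omega x}dx\,,\qquad\nu(\omega)=2\re(c\,R_\omega^*)+s\,e^{-\omega^2}\,,
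\end{equation}
with a real number $s$ to be fixed shortly, and take
\begin{equation}\label{ansatz}
\delta G=K[\nu,\nu R]+K[\Tc|c|,\Tc c]\,.
\end{equation}
The first term changes the occupation numbers. The second correlates left- and right-moving waves, and is present only above the threshold $\omega=\beta$, where these waves are independent. Adding them, we find $\delta G=K[n,\tilde c]$ with
\begin{equation}\label{ntot}
n=\nu+\Tc|c|\,,\qquad\tilde c(\omega)=c(\omega)+c(-\omega)R_\omega^2+s\,e^{-\omega^2}R_\omega\,.
\end{equation}
The ansatz is chosen so that $c(\omega)$ appears in $\tilde c$ with coefficient one, while the other two terms continue analytically into the upper half-plane.

We fix $s$ by requiring $\int\omega^2n\,d\omega=0$, that is,
\begin{equation}\label{s}
s=-\frac2{\sqrt\pi}\int_{-\infty}^\infty\omega^2\big[2\re(cR_\omega^*)+\Tc_\omega|c|\big]\,d\omega\,.
\end{equation}
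This will give $\delta\Pi=0$. By the Cauchy-Schwarz inequality and Plancherel's theorem, $\int(1+\omega^2)|c|\,d\omega\le C\|u\|_3$. Hence $s$ and $n\in L^1(\mathbb R)$ are Lipschitz functions of $u\in X_3$, and they vanish at $u=0$.

Note that $n$ is even, $\tilde c(-\omega)=\tilde c(\omega)^*$, and $\int\frac{d\omega}{2\pi}\,c\,e^{-2i\omega x}=u$. With $\gamma=\int\frac{d\omega}{2\pi}\,n$, the diagonal of \eqref{ansatz} is therefore
\begin{equation}\label{dw}
\delta w=u+\gamma\,w_h+\Mc(u)\,,\qquad\Mc=\Mc_1+\Mc_2+\Mc_3\,,
\end{equation}
where, with all integrals over the real line,
\begin{align}
\Mc_1&=\int\frac{d\omega}{2\pi}\,n\,(j_\omega j_{-\omega}-w_h)\,,\nonumber\\
\Mc_2&=\int\frac{d\omega}{2\pi}\,c\,e^{-2i\omega x}(j_\omega^2-1)\,,\\
\Mc_3&=\int\frac{d\omega}{2\pi}\,\big[c(-\omega)R_\omega^2+s\,e^{-\omega^2}R_\omega\big]J_\omega^2\,.\nonumber
\end{align}

\subsection{Solving the matching condition}

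Let $\chi$ be a smooth function equal to $1$ for $x\le0$ and to $0$ for $x\ge1$, and put $\chi_L(x)=\chi(x+L)$. We take $L\ge1$ so large that, on the support of $\chi_L$, the functions $w_S$ and $w_h$ are defined and $\Lambda y\le\frac12$. By \eqref{dw}, the first condition in \eqref{match} holds if
\begin{equation}\label{fp}
u=\chi_L\big(w_S-\Mc(u)\big)\,.
\end{equation}
To solve this equation, we show that
\begin{equation}\label{est}
\big\|\chi_L\big(\Mc(u_1)-\Mc(u_2)\big)\big\|_{l+1}\le C_l\,e^{-\varepsilon L}\,\|u_1-u_2\|_l\,,\qquad l\ge3\,,
\end{equation}
with $C_l$ independent of $L$. Observe first that if a function $F$ and its first $l+1$ derivatives are bounded by $Be^{2\varepsilon x}$ on the support of $\chi_L$, then
\begin{equation}\label{cut}
\|\chi_LF\|_{l+1}\le C_lB\,e^{-\varepsilon L}\,.
\end{equation}
We denote by $\Delta$ the difference of a quantity at $u_1$ and $u_2$, and treat the three terms in turn.

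\noindent$(i)$ By \eqref{coef}, each $x$-derivative of $j_\omega j_{-\omega}-w_h$ is $O(e^{2\varepsilon x})$ uniformly in real $\omega$. Since $\|\Delta n\|_{L^1}\le C\|\Delta u\|_3$, the estimate for $\Mc_1$ follows from \eqref{cut}.

\noindent$(ii)$ Expanding $j_\omega^2-1$ in powers of $y$ gives $\Delta\Mc_2=\sum_{d\ge1}e^{dx}z_d$, where $z_d$ is obtained from $\Delta u$ by a Fourier multiplier bounded by $\Lambda^d/(1+|\omega|)$. Thus $\|z_d\|_{H^{l+1}}\le C_l\Lambda^d\|\Delta u\|_l$. The first $l+1$ derivatives of $\chi_Le^{(d-\varepsilon)x}$ are bounded by $C_l\,d^{\,l+1}e^{-(d-\varepsilon)(L-1)}$. The sum over $d$ converges because $\Lambda e^{1-L}\le\frac12$, and it is at most $C_l\,e^{-(1-\varepsilon)L}\|\Delta u\|_l$.

\noindent$(iii)$ Since $\Delta u$ is supported in $x\le0$, the function $\Delta c(-\omega)$ is holomorphic in the upper half-plane and bounded there by $2\|\Delta u\|_{L^1}$. In the strip $0\le\im\omega\le\frac14$, the function $R_\omega$ has no poles and decays exponentially. We may therefore move the contour in $\Delta\Mc_3$ to $\im\omega=\frac14$. Each derivative of $\Delta\Mc_3$ is then bounded by a constant times $e^{x/2}\|\Delta u\|_3$, and \eqref{cut} applies.

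This proves \eqref{est}. For large $L$, the right-hand side of \eqref{fp} is a contraction of $X_3$, so \eqref{fp} has a unique solution. We have $\Mc(0)=0$, and $\|\chi_Lw_S\|_l\le C_le^{-\varepsilon L}$ by \eqref{cut}. Hence $\|u\|_3\le Ce^{-\varepsilon L}$. Since \eqref{est} gains one derivative, induction gives $\|u\|_l\le C_le^{-\varepsilon L}$ for every $l$. In particular,
\begin{equation}\label{small}
|c(\omega)|\le\frac{C_l\,e^{-\varepsilon L}}{(1+|\omega|)^l}\,,\qquad|s|\le Ce^{-\varepsilon L}\,.
\end{equation}
So $n$ and $\tilde c$ decrease rapidly, and $\delta G$ is smooth.

It remains to check the second condition in \eqref{match}. For a smooth bisolution, the classical expression of the energy-momentum tensor applies. With the field equation it gives
\begin{equation}
\delta\langle T_{xx}\rangle=\int\frac{d\omega}{2\pi}\,\omega^2\big(n\,j_\omega j_{-\omega}+\tilde c\,e^{-2i\omega x}j_\omega^2\big)+\frac14\delta w''+\xi\frac{N'}N\delta w'-\frac12(V+\beta^2N^2)\,\delta w\,.
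\end{equation}
As $x\to-\infty$, the last three terms vanish because $\delta w-\gamma\in\Ec$. The term with $\tilde c$ vanishes by \eqref{coef} and the Riemann-Lebesgue lemma. We are left with $\delta\Pi=\int\frac{d\omega}{2\pi}\,\omega^2n=0$.

\subsection{Positivity and the Hadamard property}

We must still show that $G$ defines a state, since $\nu$ has no definite sign. By \eqref{Rbound} and \eqref{small}, for large $L$ and all $\omega>0$,
\begin{equation}
|\nu(\omega)|\le Ce^{-\varepsilon L}\Big[\frac{e^{-2\pi\omega}}{1+\omega}+e^{-\omega^2}\Big]\le\frac1{\omega(e^{2\pi\omega}-1)}=n_{T_H}(\omega)\,.
\end{equation}
Here it matters that the reflection coefficient decays as fast as the Boltzmann factor at $T_H$. We can now write
\begin{equation}
G=G_0+K\big[n_{T_H}+\nu,\,(n_{T_H}+\nu)R\big]+K\big[\Tc|c|,\,\Tc c\big]\,,
\end{equation}
and both added kernels are positive by \eqref{pos}. They are real symmetric bisolutions, so $G$ is a positive bisolution with the canonical commutator. It therefore defines a quasi-free state on the whole background, invariant under time translation and time reversal. This state is Hadamard because $G-G_{T_H}$ is smooth. Also, $\langle\phi^2\rangle$ has a finite limit at $x\to-\infty$, by \eqref{w2} and \eqref{match}.

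Finally, we bound $\delta G$ uniformly. Since $V\ge0$,
\begin{equation}\label{unif}
\int_0^\infty\frac{d\omega}\pi\,\frac{\varrho_\omega(x)}{1+\omega^2}=(A+1)^{-1}(x,x)\le\frac12\,.
\end{equation}
The integrand of \eqref{ansatz} is bilinear in $\varphi_\omega$, $\sqrt{\Tc_\omega}J_\omega$ and their conjugates, with coefficients bounded by $|\nu|+|c|$. All derivatives of $V$ are bounded. So, by the mode equation, any derivative of one of these modes at $x$ is bounded by a power of $1+\omega$ times its $L^2$ norm on $[x-1,x+1]$. Combining \eqref{rho}, \eqref{small} and \eqref{unif}, every derivative of $\delta G$ is $O(e^{-\varepsilon L})$ uniformly in both points. This completes the proof of the statement made at the beginning of this section.

\vskip0.3cm
We add three comments. First, the choice $S_{\mu\nu}=0$ proves the `if' part of our main result. The tensor then vanishes in every frame, including that of an observer falling into the singularity. One may also take any constant multiple of $g_{\mu\nu}$. Since the Einstein tensor is zero in two dimensions, the region $x<-L$ then solves the semiclassical Einstein equation exactly, with any cosmological constant.

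Second, the result extends to the supermultiplet. We show in Appendix~\ref{AppB} that the tensor $\langle T^{\rm F}_{\mu\nu}\rangle$ of the Majorana field at temperature $T_H$ satisfies the conditions imposed on $S_{\mu\nu}$. Taking $S_{\mu\nu}=-\langle T^{\rm F}_{\mu\nu}\rangle$, we obtain a product state in which {\it the total energy-momentum tensor of the free supersymmetric theory vanishes for $x\le-L$}.

Third, the cancellation is made possible by the term $\xi\Box w$ in the trace. For a massless minimally coupled scalar, the trace is $\Rc/24\pi$ in every state. On this background supersymmetry ties $\xi$ to the mass, so it supplies the required coupling whenever $m_0>0$.

\section{Conclusion}

The singularity of the supersymmetric background \eqref{bg} was known to be mild in the sense that the free wave equation needs no boundary condition there. We have strengthened this in two ways. For classical fields, the BPS structure gives a pointwise bound valid for every superpotential. As a result, scalar waves with regular data pass through the singularity in the $\phi^6$, Liouville and sine-Gordon models, and in any other model with a smooth $W(\phi)$. This confirms, for the scalar field equation, the extension suggested in~\cite{HKPY}.

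For free quantum fields the answer depends on the state. Stationary Hadamard states exist precisely for $\xi>0$. The scalar trace diverges in the vacuum and in the thermal states \eqref{GT}. Arbitrarily close to the state at temperature $b/2\pi$, however, there are states in which the whole energy-momentum tensor vanishes near the singularity. Hence no state-independent divergence of $\langle T_{\mu\nu}\rangle$ excludes this naked singularity.

These states are finely tuned. We make no claim that they arise dynamically, and we have not studied the fluctuations of $T_{\mu\nu}$ in them. It would be interesting to examine both questions, and to extend the construction to the interacting quantum models. Another direction is the branch $a<0$, where the singularity is accompanied by a timelike boundary.

\newpage
\begin{center}{\Large\bf Appendix}\end{center}
\appendix

\section{Thermal Pressure at the Singularity}\label{AppA}

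In this Appendix we derive \eqref{Pi}. Let $\Omega=\log N$ and $x^\pm=t\pm x$, and denote coincidence limits by square brackets. The Hadamard parametrix is $H_g=-\frac1{4\pi}\mathcal V\log\sigma_g$, where $\sigma_g$ is the Synge function. The coefficient $\mathcal V=1+\frac14V\,((x-x')^2-\tau^2)+\cdots$ is the Riemann function of $\partial_t^2+A$, and it equals $1$ on light rays. Let $H_\eta$ be the same expression with the flat Synge function, and put $F=G_T-H_\eta$. Then $[F]=w-\Omega/2\pi$ up to a constant.

On a ray of constant $x^-$, the ratio $\sigma_g/\sigma_\eta$ is the difference quotient of the affine parameter $\int N^2dx^+$. Hence $[\partial_+\partial_{+'}(H_\eta-H_g)]$ is $\frac1{24\pi}$ times its Schwarzian derivative, which gives the familiar term $\frac1{48\pi}(\Omega''-\Omega'^2)$ of~\cite{DFU}. Terms proportional to $g_{\mu\nu}$ do not enter $T_{\pm\pm}$, so
\begin{equation}\label{Tpp}
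\frac12\langle T_{tt}+T_{xx}\rangle=\frac12\big[(\partial_t\partial_{t'}+\partial_x\partial_{x'})F\big]+\frac{\Omega''-\Omega'^2}{24\pi}-\frac\xi2w''+\xi\Omega'w'\,.
\end{equation}
Since $[(\partial_t^2+A)F]=-V/2\pi$, the first term equals $-[\partial_\tau^2F]+\frac14[F]''-\frac12V[F]-V/4\pi$. By \eqref{w2}, only $-[\partial_\tau^2F]$ survives as $x\to-\infty$.

To evaluate it, note that $Q=j_\omega j_{-\omega}$ is a product of two mode solutions and satisfies $4\omega^2Q'=2V'Q+4VQ'-Q'''$. By \eqref{coef}, $Q-1$ and its derivatives are $O(y)$ uniformly in real $\omega$. Using the differential equation twice, we obtain
\begin{equation}\label{expand}
\varrho_\omega=1+\frac{V}{2(1+\omega^2)}+O\Big(\frac y{(1+\omega)^4}\Big)+\re\big(R_\omega J_\omega^2\big)\,.
\end{equation}
At $x'=x$, the symmetric part of $-\partial_\tau^2G_T$ is $\frac1\pi\int_0^\infty\omega^2\nu_T\varrho_\omega\cos\omega\tau\,d\omega$. As $\tau\to0$, the first term of \eqref{expand} gives $-\frac1{2\pi\tau^2}+\frac\pi6T^2$. The second gives $-\frac V{4\pi}\log|\tau|$ plus a constant multiple of $V$. Subtracting $-\partial_\tau^2H_\eta$ removes the two singular terms and adds another multiple of $V$. The third term contributes $O(y)$, and the fourth tends to zero as $x\to-\infty$ by the Riemann-Lebesgue lemma. Therefore $-[\partial_\tau^2F]\to\frac\pi6T^2$.

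Finally, $\Omega'\to1$, $w'\to T_H-T$ and $\Theta\to0$. Then \eqref{Tpp} gives $\Pi=\frac\pi6T^2-\frac1{24\pi}+\xi(T_H-T)$, which is \eqref{Pi}.

\section{The Majorana Field}\label{AppB}

In this Appendix we show that the fermion tensor at temperature $T_H$ has coordinate components in $\Ec$. In a suitable real basis, $\psi=N^{1/2}\Psi$ obeys
\begin{equation}
i\dot\psi=h\psi\,,\qquad h=\begin{pmatrix}0&-iD^\dagger\\ iD&0\end{pmatrix},\qquad h^2=\begin{pmatrix}A&0\\0&\tilde A\end{pmatrix},
\end{equation}
where $\tilde A=DD^\dagger$ is obtained from $A$ by $\beta\to-\beta$. The quasi-free thermal state at $T>0$ is Hadamard, as are the quasi-free KMS states of free fermions on any stationary globally hyperbolic spacetime~\cite{SV}. Its antisymmetrized two-point function is $\frac12e^{-ih\tau}\tanh(h/2T)$. Its tensor is static and conserved, and $\langle T^{\rm F}_{tx}\rangle=0$ by time reversal.

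The quantity $\Theta^{\rm F}=\langle T^{\rm F}_{xx}-T^{\rm F}_{tt}\rangle$ is a linear combination of $m\langle i\psi_1\psi_2\rangle$ and the local terms $N^2\Rc$ and $N^2$. At equal times, the off-diagonal entry of the two-point function is $iD\,\tilde\nu(\sqrt A)$, with $\tilde\nu=\frac1{2\omega}\tanh\frac\omega{2T}$. Let $\tilde w$ be the integral in \eqref{w1} with $\nu_T$ replaced by $\tilde\nu$. Since $\tilde\nu$ has no pole at zero, the contour argument of Section~\ref{equil} shows that $\tilde w$ is constant modulo $\Ec$. The renormalized condensate is proportional to $(\frac12\partial_x-m)\tilde w$, up to multiples of $m$ and $m\log N$ from the covariant subtraction. Hence $\Theta^{\rm F}\in\Ec$. By conservation, $\langle T^{\rm F}_{tt}\rangle$ and $\langle T^{\rm F}_{xx}\rangle$ equal a common constant $\Pi^{\rm F}$ modulo $\Ec$.

To find this constant, we split the energy density $\frac i2\psi^T\dot\psi$ in time. Its expectation value is
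\begin{equation}\label{fen}
-\frac1{4\pi}\int_0^\infty d\omega\;\omega\tanh\frac\omega{2T}\,\cos\omega\tau\;(\varrho_\omega+\tilde\varrho_\omega)\,.
\end{equation}
The modes of $\tilde A$ are given by $DJ_\omega=-i\omega\tilde J_\omega$. So $\tilde\varrho_\omega$ has the expansion \eqref{expand} with $V\to m^2-m'$, $J_\omega\to\tilde J_\omega$ and $R_\omega\to-R_\omega$. The leading terms of the two expansions contribute $\frac1{2\pi\tau^2}+\frac\pi{12}T^2$ to \eqref{fen}. The next terms give multiples of $m^2\log|\tau|$ and $m^2$, and the rest vanishes as $x\to-\infty$.

The Hadamard subtraction removes the singular terms. Its mass-dependent finite part consists of multiples of $m^2$ and $m^2\log N$, which vanish in the limit. Its mass-independent part leaves the conformal anomaly term for central charge $\frac12$, namely $\frac1{48\pi}(2\Omega''-\Omega'^2)$. We conclude that
\begin{equation}
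\Pi^{\rm F}=\frac\pi{12}\,(T^2-T_H^2)\,,
\end{equation}
which vanishes at $T=T_H$.

\end{document}
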